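\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\R{{\mathbb R}}
\def\E{{\bf E}}
\def\Prob{{\bf P}}
\def\Cov{{\bf Cov}}
\def\err{{\rm err}}
\def\eps{\epsilon}
\def\cube{{\{0,1\}^n}}

\begin{document}

\title{Laws of Large Numbers for Arbitrary Voting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two candidates stand for election, the votes may be dependent, and each voter
backs the better candidate with probability at least $p>1/2$. H\"aggstr\"om,
Kalai and Mossel showed that weighted majority then elects the better candidate
with high probability if all voters have small effect, and that every other
rule can fail. We find the exact worst-case probability of error for every
monotone anti-symmetric rule, every $p$ and every bound $\delta$ on the effects.
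It depends on the rule through a single number, its quota. We then show that no
restriction on the rule is needed for FKG distributions in which each vote is
as informative as an independent vote of competence $p$. For these
distributions every rule errs with probability at most $\delta^{(2p-1)/85}$, and
the exponent is optimal up to the constant factor. This covers the Ising
ferromagnet in a positive field, on any graph and at any temperature.
\end{abstract}

\section{Introduction}

Suppose that $n$ voters choose between Alice, who is the better candidate, and
Bob. If the voters are independent and each is right with probability $p>1/2$,
then a large majority vote is almost certainly right. This is Condorcet's Jury
Theorem. We ask what remains of it when both the voting rule and the dependence
between the voters are general.

Write $x_i=1$ for a vote for Alice, $|x|=\sum_i x_i$ and
$\bar x=(1-x_1,\dots,1-x_n)$. A {\em rule} is a function $f:\cube\to\{0,1\}$
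that is increasing and anti-symmetric, $f(\bar x)=1-f(x)$. (Increasing and
decreasing are always meant in the weak sense.) A {\em weight vector} is a
vector $w\ge0$ with $\sum_i w_i=1$. The rule $f$ is a {\em weighted majority} if
for some weight vector $f(x)=1$ whenever $w\cdot x>1/2$. For a distribution
$\mu$ of the votes $X=(X_1,\dots,X_n)$, the {\em effect} of voter $i$ is
\[
e_i^\mu(f)=\mu[f\mid X_i=1]-\mu[f\mid X_i=0].
\]
We set it to $0$ if $X_i$ is constant. With $p_i=\mu[X_i]$ we have
\begin{equation}\label{eq:cov}
\Cov_\mu[f,X_i]=p_i(1-p_i)\,e_i^\mu(f).
\end{equation}
Let $\mu_p$ be the product measure with marginals $p$. Under $\mu_p$ the effect
of a voter is her influence, the probability that she is pivotal. Kalai
\cite{K} proved that for $p>1/2$ every rule with small enough influences has
$\mu_p[f]$ close to $1$. For dependent voters the basic result is the following.

\begin{theorem}[H\"aggstr\"om, Kalai and Mossel, \cite{HKM}]\label{t:hkm}
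Given $p>1/2$ and $\eps>0$ there is $\delta>0$ such that $\mu[f]\ge1-\eps$
whenever $f$ is a weighted majority, all marginals of $\mu$ are at least $p$ and
all effects are at most $\delta$. For any other rule $f$, some $\mu$ with all
marginals above $1/2$ has $\mu[f]=0$.
\end{theorem}

\noindent
{\bf Remark.} Neeman \cite{N} extended this to more than two candidates. For two
candidates his theorem concerns the same class of rules, as does the account in
the survey \cite{M}.

\medskip
The first half of Theorem \ref{t:hkm} fixes $p$, while in the second half the
marginals may be arbitrarily close to $1/2$. So the theorem does not say which
rules are reliable at a given $p$. Section 4 of \cite{HKM} asks for which rules,
and for which distributions, small effects imply aggregation of information.

We first settle the case of unrestricted distributions. Define the {\em quota}
of $f$ by
\[
q(f)=\min_w\ \max_{x:f(x)=0} w\cdot x ,
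\]
where $w$ ranges over weight vectors. Then $q(f)<1$, and $q(f)\le1/2$ exactly
when $f$ is a weighted majority. Let $\err(f,p,\delta)$ be the supremum of
$\mu[f=0]$ over all $\mu$ with marginals at least $p$ and effects at most
$\delta$. A family ${\cal F}$ of rules {\em aggregates at level $p$} if
$\sup_{f\in{\cal F}}\err(f,p,\delta)\to0$ as $\delta\to0$. A distribution is
{\em associated} if any two increasing functions have non-negative covariance.

\begin{theorem}\label{t:quota}
Let $1/2<p<1$ and $\delta\ge0$, and write $q=q(f)$.
\begin{description}
\item{\rm(a)} If $p\le q$ then $\err(f,p,\delta)=1$. If $p>q$ then
\begin{equation}\label{eq:main}
\err(f,p,\delta)\le\min\left\{\frac{\delta p(1-p)}{p-q},\ \frac{1-p}{1-q}\right\},
\end{equation}
with equality whenever $p\ge1-q$, and in particular whenever $f$ is not a
weighted majority. Lemma \ref{l:exact} gives the exact value for $p<1-q$ as well.
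\item{\rm(b)} A family ${\cal F}$ aggregates at level $p$ if and only if
$\sup_{f\in{\cal F}}q(f)<p$. Otherwise $\sup_{f\in{\cal F}}\err(f,p,\delta)=1$ for
every $\delta>0$.
\item{\rm(c)} For every rule $f$ there is an associated $\mu$ with all marginals
equal to $p$, all effects equal to $p^{q/(1-q)}$, and $\mu[f]=p^{1/(1-q)}$.
Hence, when only associated distributions are allowed, ${\cal F}$ aggregates at
some level below $1$ if and only if $\sup_{f\in{\cal F}}q(f)<1$.
\end{description}
\end{theorem}

The two halves of Theorem \ref{t:hkm} are the case $q\le1/2$ and the case
$p=q>1/2$ of part (a). The inequality (\ref{eq:main}) comes from the covariance
argument of \cite[Lemma 3.1]{HKM}, and bounds of this form are shown to be tight
for threshold functions in \cite[Lemma 5.1]{HKM}. What we add is the exact
value for each individual rule.

Our second and principal result removes the restriction on the rule. A
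distribution $\mu$ is {\em FKG} if
$\mu(x)\mu(y)\le\mu(x\vee y)\mu(x\wedge y)$ for all $x,y$. It is shown in
\cite{HKM} that the FKG condition and biased marginals do not suffice for a law
of large numbers, so the bias has to be measured differently. Had Bob been the
better candidate, the votes $x$ would have had probability $\mu(\bar x)$. The
evidence for Alice in $x$ is therefore the likelihood ratio
$\Lambda(x)=\mu(x)/\mu(\bar x)$. We call a strictly positive $\mu$
{\em $p$-informative} if
\begin{equation}\label{eq:inf}
\Lambda(x)\ge\left(\frac p{1-p}\right)^2\Lambda(y)
\end{equation}
whenever $x$ is obtained from $y$ by changing one $0$ to $1$. Equality holds for
$\mu_p$. For any distribution $\nu$, let $\nu^p$ be the distribution
proportional to $\nu(x)p^{|x|}(1-p)^{n-|x|}$. In physical terms, $\nu^p$ is $\nu$
in an external field. We say that a class of distributions {\em aggregates for
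all rules} if for every $\eps>0$ there is $\delta>0$ such that $\mu[f]\ge1-\eps$
for each $\mu$ in the class and each rule $f$ with effects at most $\delta$.

\begin{theorem}\label{t:fkg}
$\mbox{ }$
\begin{description}
\item{\rm(a)} Let $1/2<p<1$ and let $\mu$ be a $p$-informative FKG distribution.
If $f$ is any rule and $e_i^\mu(f)\le\delta$ for all $i$, then
\[
\mu[f]\ge1-\delta^{(2p-1)/85}.
\]
For no $p$ can the exponent be replaced by $4(2p-1)$.
\item{\rm(b)} Let ${\cal C}$ be a class of strictly positive FKG distributions
that is closed under independent products. Suppose that for some $c>0$ every
$\nu\in{\cal C}$ satisfies $\nu[X_i=0\mid (X_j)_{j\ne i}]\ge c$ for all $i$. Then
$\{\nu^p:\nu\in{\cal C}\}$ aggregates for all rules, for each $p\in(1/2,1)$, if and
only if $\nu[f]\ge1/2$ for all $\nu\in{\cal C}$ and all rules $f$. In that case
the error under $\nu^p$ is at most $\delta^{c(2p-1)/51}$.
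\end{description}
\end{theorem}

Part (a) contains Kalai's theorem. The closest earlier work on dependent voters
is by Graham and Grimmett \cite{GG}, who proved influence and sharp-threshold
theorems for FKG measures, with effects in place of influences. Their
differential inequality is applied along an interval of external fields, and so
calls for control of the effects throughout that interval. In Theorem
\ref{t:fkg} the effects are known only under the actual distribution of the
votes. Koehler, Lifshitz, Minzer and Mossel \cite{KLMM} proved influence
theorems for dependent measures under mixing assumptions. Theorem \ref{t:fkg}
(a) makes no such assumption and allows interactions of any strength.

In Section \ref{s:d} we discuss quotas and informative votes. Sections
\ref{s:p1} and \ref{s:p2} prove Theorems \ref{t:quota} and \ref{t:fkg}. Section
\ref{s:prob} lists the questions that we could not settle, and gives examples
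showing that the hypotheses are needed and that the exponent has the right order.

\section{Quotas, positive dependence and informative votes}\label{s:d}

The quota is a familiar parameter. It is the reciprocal of the fractional cover
number $\tau^*$ used in \cite{HKM}, and $1-q(f)$ is the load of the winning
coalitions in the sense of Naor and Wool \cite{NW}. The following remarks
illustrate the two theorems.

\begin{description}
\item{(i)} Suppose that $f$ is invariant under a transitive group. Averaging $w$
over the group gives $q(f)=\max\{|x|/n:f(x)=0\}$. Let $RM_{k,\ell}$ be recursive
majority on the $k$-ary tree of depth $\ell$, with $k$ odd. Then
\[
q(RM_{k,\ell})=1-\left(\frac{k+1}{2k}\right)^\ell .
\]
\item{(ii)} If $f=g(f_1,\dots,f_m)$, then composing the optimal weights gives
$1-q(f)\ge(1-q(g))\min_j(1-q(f_j))$. So a system of $\ell$ tiers of weighted
majorities has quota at most $1-2^{-\ell}$. For example, electoral colleges
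aggregate at every level $p>3/4$ under arbitrary dependence, and by (i) at no
level $p\le 3/4$.
\item{(iii)} Put $\sigma=2x-1$ and consider the Ising model
\[
\mu(x)\propto\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i\Big),
\qquad J_{ij}\ge0,\quad h_i\ge h>0 .
\]
It is FKG, and $\Lambda(x)=\exp(2\sum_ih_i\sigma_i)$. Hence it is
$p$-informative with $2p-1=\tanh h$. Every rule therefore errs with probability
at most $\delta^{(\tanh h)/85}$, whatever the couplings are.
\item{(iv)} The ratio $\Lambda(x)/\Lambda(y)$ in (\ref{eq:inf}) is a product of two
conditional odds that the voter concerned is right. One is given the other
votes, and the other is given their reversal. So (\ref{eq:inf}) holds if each
voter is right with probability at least $p$ whatever the others do. As (iii)
shows, it also allows a voter to follow her neighbours almost surely when they
are wrong.
\end{description}

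Theorem \ref{t:quota} (c) says that association cannot rescue a family whose
quotas tend to $1$. It can, however, lower the critical level. The majority of
three large simple majorities has quota close to $2/3$, but under association it
aggregates at every level $p>1/2$, by the following claim.

\begin{claim}\label{c:several}
Let $w^1,\dots,w^k$ be weight vectors, and suppose that $f(x)=1$ whenever
$w^j\cdot x>1/2$ for all $j$. If $\mu$ is associated, with marginals at least
$p>1/2$ and effects at most $\delta$, then $\mu[f=0]\le k\delta/(2(2p-1)^k)$.
\end{claim}

\begin{proof}
Let $h(x)=\prod_j\max\{0,2w^j\cdot x-1\}$. Association gives
$\mu[h]\ge(2p-1)^k$. Since $h$ vanishes where $f$ does,
$\Cov_\mu[f,h]=\mu[f=0]\,\mu[h]$. The function $2\sum_jw^j\cdot x-h(x)$ is
increasing, so association and (\ref{eq:cov}) give
$\Cov_\mu[f,h]\le2\sum_j\Cov_\mu[f,w^j\cdot X]\le k\delta/2$.
\end{proof}

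\section{Proof of Theorem \ref{t:quota}}\label{s:p1}

We start with two distributions that are used throughout this section. By the
minimax theorem, some distribution on $\{f=0\}$ has all marginals at least $q$.
Changing ones to zeros at random keeps $f=0$. So there is a distribution $\nu_0$
on $\{f=0\}$ with all marginals equal to $q$. Its reversal lives on $\{f=1\}$ and
has marginals $1-q$. Mixing the reversal with the point mass at $(1,\dots,1)$, we
get for each $v\in[1-q,1]$ a distribution $\nu_1^v$ on $\{f=1\}$ with all
marginals equal to $v$.

\subsection{Part (a) of the theorem}

If $p\le q$, then $\nu_0$ has zero effects and shows that $\err(f,p,\delta)=1$.
The rest of part (a) is contained in the next lemma.

\begin{lemma}\label{l:exact}
Let $p>q$. For $m\in[p,1]$ put
\[
B(m)=\min\left\{\frac{\delta m(1-m)}{m-q},\ \frac{1-m}{1-q}\right\},
\]
and let $p^*$ be the least $m\in[p,1]$ with $m+(1-2q)B(m)\ge1-q$. Then
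$\err(f,p,\delta)=B(p^*)\le B(p)$. If $p\ge1-q$ then $p^*=p$.
\end{lemma}

\begin{proof}
The function $B$ is continuous, decreasing and less than $1$. The condition
defining $p^*$ holds at $m=1$, so $p^*$ exists. It holds at $m=p$ if
$q\le1/2$ and $p\ge1-q$. It also holds at $m=p$ if $q>1/2$, because
$p-(2q-1)>1-q$. This proves the last assertion.

Let $\mu$ have marginals $p_i\ge p$ and effects at most $\delta$, and suppose that
$a=\mu[f=0]>0$. Take $w$ attaining the quota and put $Y=w\cdot X$. Then $Y\le q$
when $f=0$, and $Y\ge1-q$ when $f=1$ by anti-symmetry. Since $m_0=\mu[Y]\ge p>q$,
we have $a<1$. Let
\[
v=\mu[Y\mid f=1]\in[1-q,1],\qquad m=aq+(1-a)v ,
\]
so that $p\le m_0\le m<1$. By (\ref{eq:cov}) and concavity,
\[
(1-a)(v-m_0)=\Cov_\mu[f,Y]\le\delta\sum_iw_ip_i(1-p_i)\le\delta m_0(1-m_0).
\]
The function $\frac{v-z}{z(1-z)}=\frac vz-\frac{1-v}{1-z}$ decreases in $z$.
Hence
\[
a(m-q)=(1-a)(v-m)\le\delta m(1-m).
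\]
Also $v\le1$ gives $a(1-q)\le1-m$. Thus $a\le B(m)$.

It remains to see that $m\ge p^*$. This is clear if $q\ge1/2$, since then
$p^*=p$. If $q<1/2$, we rewrite $v\ge1-q$ as $m+(1-2q)a\ge1-q$ and use $a\le B(m)$.
So $a\le B(p^*)$ in both cases.

Conversely, put $m=p^*$, $a=B(m)$ and $v=(m-aq)/(1-a)$. Then $v\le1$ because
$a\le(1-m)/(1-q)$, and $v\ge1-q$ by the definition of $p^*$. The distribution
$\mu=a\nu_0+(1-a)\nu_1^v$ has marginals $m$ and $\mu[f=0]=a$. Moreover
$\Cov_\mu[f,X_i]=a(m-q)\le\delta m(1-m)$, so its effects are at most $\delta$.
\end{proof}

\subsection{Parts (b) and (c) of the theorem}

If $\sup_{\cal F}q(f)<p$, then (\ref{eq:main}) tends to $0$ with $\delta$,
uniformly on ${\cal F}$. Otherwise either some $f\in{\cal F}$ has $q(f)\ge p$, or
there is a sequence in ${\cal F}$ with $q(f)\uparrow p$. Along such a sequence
(\ref{eq:main}) is eventually an equality, and its right side tends to $1$ for
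each $\delta>0$. This proves (b).

For (c), declare each $x$ with $f(x)=0$ {\em active} with probability
$1-p^{\nu_0(x)/(1-q)}$, independently. Let $X_i=0$ if and only if some active $x$
has $x_i=0$. The vector $X$ is a decreasing function of independent bits, so it
is associated by Harris' inequality. Since $\nu_0[X_i=0]=1-q$, we have
$\mu[X_i]=p$. If some $x$ is active then $X\le x$ and $f(X)=0$, and otherwise
$X=(1,\dots,1)$. Hence $\mu[f]=p^{1/(1-q)}$ and $e_i^\mu(f)=\mu[f]/p$. For fixed
$p$ both quantities tend to $0$ as $q\to1$. Together with (b) this gives the last
assertion. {\hfill $\square$}

\section{Proof of Theorem \ref{t:fkg}}\label{s:p2}

We shall generate the votes from independent bits that have a small bias, in
such a way that no bit has more influence on the outcome than the effect of the
corresponding voter. We begin with the estimate for independent bits.

\subsection{Independent bits}

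For an increasing function $\phi$ on $\{0,1\}^N$, let $\partial_j\phi$ be the
difference between its values at $s_j=1$ and at $s_j=0$. Put
$I_j^t(\phi)=\mu_t[\partial_j\phi]$. The next lemma uses the Fourier method of
Kahn, Kalai and Linial \cite{KKL} and Friedgut \cite{F}, in the spirit of Dinur
and Friedgut \cite{DF}. Note that nothing is assumed about the influences of $g$.

\begin{lemma}\label{l:bits}
Let $0<\gamma\le1/4$ and $r=1/2+\gamma$. Let $g:\{0,1\}^N\to\{0,1\}$ and
$\phi:\{0,1\}^N\to[0,1]$ be increasing, with $\phi\ge g$ and $\mu_{1/2}[g]\ge1/2$.
If $I_j^r(\phi)\le\delta$ for all $j$, then $1-\mu_r[\phi]\le\delta^{\gamma/17}$.
\end{lemma}

\begin{proof}
Let $a=1-\mu_r[\phi]$. Then $a\le1/2$, and we may assume $a>0$. Russo's formula
$\frac d{dt}\mu_t[g]=\sum_jI_j^t(g)$ gives a $t\in[1/2,1/2+\gamma/2]$ with
$\sum_jI_j^t(g)\le1/\gamma$. Couple $R\sim\mu_t$ and $S\sim\mu_r$ so that the pairs
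$(R_j,S_j)$ are independent and $R_j\le S_j$. The correlation $\rho$ of $R_j$ and
$S_j$ satisfies
\[
\rho^2=1-\frac{r-t}{r(1-t)}\le e^{-\gamma}.
\]
If $g(R)=1$ then $\phi(S)=1$, so $\Cov[\phi(S),g(R)]=a\,\mu_t[g]\ge a/2$. Expand
$\phi$ and $g$ in the orthonormal Fourier bases of $\mu_r$ and $\mu_t$
respectively. We get
\begin{equation}\label{eq:four}
\frac a2\le\sum_{A\ne\emptyset}\rho^{|A|}\hat\phi(A)\hat g(A).
\end{equation}
Put
\[
D=\frac1\gamma\ln\frac8a,\qquad \tau=\left(\frac{\gamma a}{8\cdot5^D}\right)^2,
\qquad J=\{j:I_j^t(g)>\tau\},
\]
and note that $|J|\le1/(\gamma\tau)$.

The terms of (\ref{eq:four}) with $A\subseteq J$ add up to $\Cov[\phi(S),H(S)]$,
where $H(S)=\E[g(R)\mid (S_j)_{j\in J}]$. Since $0\le H\le1$, the function
$\sum_{j\in J}s_j-H(s)$ is increasing. By Harris' inequality these terms
contribute at most $\sum_{j\in J}\Cov[\phi(S),S_j]\le|J|\delta/4$.

The variance of $\phi$ is at most $a$. By Cauchy--Schwarz, the other terms
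contribute at most $\sqrt{aQ}$, where
$Q=\sum_{A\not\subseteq J}\rho^{2|A|}\hat g(A)^2$. The sets with $|A|>D$ contribute
at most $e^{-\gamma D}/4=a/32$ to $Q$. For the remaining sets we use
hypercontractivity \cite[Theorem 10.21]{OD}: a function $P$ of degree at most $D$
satisfies
\[
\|P\|_4^2\le\big(3/\sqrt{\min\{t,1-t\}}\big)^D\|P\|_2^2\le5^D\|P\|_2^2
\]
under $\mu_t$, as $1/2\le t\le5/8$. By H\"older's inequality, a $\{0,1\}$-valued
function of mean $I$ then has Fourier weight at most $5^DI^{3/2}$ in degrees up
to $D$. Applying this to $\partial_jg$ gives
\[
\sum_{j\notin J}\ \sum_{A\ni j,\,|A|\le D}\hat g(A)^2
\le t(1-t)\,5^D\sum_{j\notin J}I_j^t(g)^{3/2}
\le\frac{5^D\sqrt\tau}{4\gamma}=\frac a{32}.
\]
So $Q\le a/16$, and (\ref{eq:four}) yields $|J|\delta\ge a$. Therefore
$\delta\ge a\gamma\tau=\gamma^3a^325^{-D}/64$.

Finally let $M=\gamma^{-1}\ln(1/a)\ge\gamma^{-1}\ln2$. Then $D\le4M$ and
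$\ln(1/\gamma)\le1/(e\gamma)\le M/(e\ln2)$. Hence
\begin{align*}
\ln\frac1\delta&\le3\ln\frac1\gamma+3\ln\frac1a+\ln64+D\ln25\\
&\le(1.6+0.75+1.5+12.9)M\le17M,
\end{align*}
which is the required bound.
\end{proof}

\subsection{From FKG distributions to independent bits}

An FKG distribution stays FKG when it is conditioned on a subcube or multiplied
by a product of one-variable weights, and it is associated \cite{FKG}. We also
use Holley's inequality \cite{H} in the following form. It holds even when
$\pi$ has zeros, by the four functions theorem \cite{AD}.
\begin{description}
\item{(H)} Let $\pi$ be FKG, and let $C,C'$ be subcubes of positive probability
such that $z\wedge z'\in C$ and $z\vee z'\in C'$ for all $z\in C$, $z'\in C'$. Then
$\pi[\,\cdot\mid C']$ stochastically dominates $\pi[\,\cdot\mid C]$.
\end{description}

Let $\nu$ be a strictly positive FKG distribution on $\cube$. Put
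\[
\theta_i(x)=\nu[X_i=0\mid X_1=x_1,\dots,X_{i-1}=x_{i-1}].
\]
This is decreasing in $x$ by (H). Define $\Phi:\R^n\to\cube$ recursively:
$\Phi(u)=x$, where $x_i=1$ if and only if $u_i\ge\theta_i(x)$. The map $\Phi$ is
increasing, and it sends independent uniform variables on $(0,1)$ to a sample of
$\nu$.

\begin{lemma}\label{l:transfer}
Suppose that $\nu[X_i]\ge1/2$ for all $i$. Let $\mu=\nu^p$ and $\beta=2p-1\in(0,1)$.
Let $f$ be a rule with $e_i^\mu(f)\le\delta$ for all $i$. Let $0<\gamma\le1/4$, and
let $u:\{0,\dots,2^L-1\}\to\R$ be an increasing function such that
\begin{equation}\label{eq:u}
(1-\beta)u(k)\le\max\{0,\ k2^{-L}-2\gamma\}\quad\mbox{for all }k .
\end{equation}
Suppose that $g(k_1,\dots,k_n)=f(\Phi(u(k_1),\dots,u(k_n)))$ has mean at least
$1/2$ when the $k_i$ are independent and uniform. Then
$\mu[f]\ge1-\delta^{\gamma/17}$.
\end{lemma}

\begin{proof}
{\bf Step 1: declared voters.} Let $X\sim\mu$. Each voter with $X_i=1$ {\em
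declares} her vote with probability $b=\beta/p$, independently of the others. Let
$T_i$ be the indicator that voter $i$ declares. (The same thinning underlies the
field dynamics of \cite{CFYZ}.) The joint law $\pi$ of
$Z=(T_1,\dots,T_n,X_1,\dots,X_n)$ is $\mu(x)$ times one factor for each pair
$(t_i,x_i)$. This factor vanishes at $(1,0)$ and so satisfies the FKG condition.
Thus $\pi$ is FKG, and its support is $\{t\le x\}$.

Since $1-b=(1-p)/p$, the law of $X$ given $T=t$ is $\nu$ conditioned on $X_j=1$
for all $j$ with $t_j=1$. By (H),
\begin{equation}\label{eq:X}
\pi[X_i=0\mid T,X_1,\dots,X_{i-1}]\le\theta_i(X).
\end{equation}
Given that $T_j=0$ for all $j\ne i$, the law of $X$ is proportional to
$\nu(x)(p/(1-p))^{x_i}$. Under this law $X_i=1$ has probability at least $p$,
because $\nu[X_i]\ge1/2$. Using (H) again,
\begin{equation}\label{eq:T}
\pi[T_i=1\mid T_1,\dots,T_{i-1}]\ge bp=\beta .
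\end{equation}

{\bf Step 2: sequential sampling.} Let $V_1,\dots,V_n,U_1,\dots,U_n$ be
independent and uniform on $(0,1)$. Generate the coordinates of $Z$ in order,
using $V_i$ for $T_i$ and $U_i$ for $X_i$. A coordinate is set to $1$ when its
uniform variable exceeds the conditional probability of $0$ given the earlier
coordinates. By (H), $G=f(X)$ is an increasing function of $(V,U)$.

Fix $i$. Let $G_i^1$ be the outcome when $T_i$ and $X_i$ are both set to $1$ as
their turns come, all other steps following the same procedure. Define $G_i^0$
in the same way with the value $0$. These do not depend on $(V_i,U_i)$, and
$G_i^0\le G\le G_i^1$. We claim that
\begin{equation}\label{eq:eff}
\E[G_i^1-G_i^0]\le e_i^\mu(f).
\end{equation}
The argument is that of Graham and Grimmett \cite{GG}. Sample
$\pi[\,\cdot\mid T_i=1]$ sequentially with the same uniform variables. By
induction this sample lies above the one defining $G_i^1$: both equal $1$ at $T_i$
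and at $X_i$, and (H) applies at every other step. Given $T_i=1$, the law of $X$
is $\mu[\,\cdot\mid X_i=1]$. Hence $\E[G_i^1]\le\mu[f\mid X_i=1]$. In the same way,
the sequential sample of $\pi[\,\cdot\mid X_i=0]$, which has $T_i=0$, lies below the
one defining $G_i^0$. Hence $\E[G_i^0]\ge\mu[f\mid X_i=0]$, and (\ref{eq:eff})
follows.

{\bf Step 3: one variable per voter.} Put
\[
W_i=\begin{cases}V_i&\mbox{if }V_i>1-\beta,\\ (1-\beta)U_i&\mbox{otherwise.}\end{cases}
\]
The $W_i$ are independent and uniform on $(0,1)$. If $W_i>1-\beta$, then
$T_i=X_i=1$ by (\ref{eq:T}), and $G=G_i^1$. Given $W_i=w<1-\beta$, we have
$U_i=w/(1-\beta)$, while $V_i$ is uniform on $(0,1-\beta)$. It follows that
$\E[G\mid W_1,\dots,W_n]$ is increasing in each $W_i$. It also follows, using
(\ref{eq:X}) in the second case, that
\begin{equation}\label{eq:force}
W_i>(1-\beta)\theta_i(X)\quad\Longrightarrow\quad X_i=1 .
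\end{equation}

{\bf Step 4: biased digits.} As in \cite{BKKKL}, we now pass to binary digits,
but we give them a bias. Let $F_L(k)$ be the probability that an $L$-digit binary
number is less than $k$, when its digits are independent and equal to $1$ with
probability $r=1/2+\gamma$. We have
\begin{equation}\label{eq:F}
F_L(k)\ge k2^{-L}-2\gamma\qquad(0\le k\le2^L).
\end{equation}
Indeed, this is trivial for $L=0$. Conditioning on the leading digit gives
$F_L(k)\ge\frac12F_{L-1}(k)-\gamma$ for $k\le2^{L-1}$, and
$F_L(k)\ge\frac12-\gamma+\frac12F_{L-1}(k-2^{L-1})$ otherwise. So (\ref{eq:F})
follows by induction.

Define $K_i$ by $F_L(K_i)<W_i\le F_L(K_i+1)$. The $N=nL$ digits of
$K=(K_1,\dots,K_n)$ have law $\mu_r$. Regard $g$ and $\phi(K)=\E[G\mid K]$ as
functions of these digits. Raising a digit raises the number, so both functions
are increasing. Also $\mu_r[\phi]=\mu[f]$ and $\mu_{1/2}[g]\ge1/2$.

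Changing a digit of $K_i$ changes $\phi$ by at most
$\E[G_i^1-G_i^0\mid (K_j)_{j\ne i}]$. By (\ref{eq:eff}), every influence of $\phi$
is therefore at most $\delta$.

Finally, let $x=\Phi(u(K_1),\dots,u(K_n))$. We show by induction that $X\ge x$. If
this holds before coordinate $i$ and $x_i=1$, then (\ref{eq:u}) and (\ref{eq:F}) give
\[
W_i>F_L(K_i)\ge(1-\beta)u(K_i)\ge(1-\beta)\theta_i(x)\ge(1-\beta)\theta_i(X).
\]
So $X_i=1$ by (\ref{eq:force}). Thus $G\ge g(K)$ almost surely, and $\phi\ge g$.
Lemma \ref{l:bits} now applies.
\end{proof}

\subsection{Parts (a) and (b) of the theorem}

For (a), let $\nu(x)$ be proportional to $\mu(x)((1-p)/p)^{|x|}$. Then $\nu$ is FKG
and $\mu=\nu^p$. Put $\bar\nu(x)=\nu(\bar x)$. Condition (\ref{eq:inf}) says exactly
that $\bar\nu/\nu$ is decreasing. For any subcube $C$ the distribution
$\nu[\,\cdot\mid C]$ is associated, and so
$\bar\nu[X_i\mid C]\le\nu[X_i\mid C]$. Taking $C$ to be the whole cube gives
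$\nu[X_i]\ge1/2$. Letting $C$ fix the first $i-1$ coordinates gives
\begin{equation}\label{eq:odd}
\theta_i(x)+\theta_i(\bar x)\le1 .
\end{equation}

Let $y\in\R^n$, $x=\Phi(y)$ and $x'=\Phi(1-y_1,\dots,1-y_n)$. We claim that
$x'\ge\bar x$. If this holds before coordinate $i$ and $x_i=0$, then by
(\ref{eq:odd}),
\[
1-y_i>1-\theta_i(x)\ge\theta_i(\bar x)\ge\theta_i(x'),
\]
so $x_i'=1$. This proves the claim, and hence $f(x)+f(x')\ge1$.

Take $\gamma=\beta/5$, choose $L$ with $2^{-L}\le\beta/5$, and let
\[
u(k)=\frac{(k+\frac12)2^{-L}-\beta/2}{1-\beta}.
\]
Then (\ref{eq:u}) holds, and $u(2^L-1-k)=1-u(k)$. By the previous paragraph $g$
has mean at least $1/2$. Lemma \ref{l:transfer} gives
$\mu[f]\ge1-\delta^{\beta/85}$. The statement about the exponent is Claim
\ref{c:exp} below.

We turn to (b). Suppose that $\nu[f]\ge1/2$ for all $\nu\in{\cal C}$ and all rules
$f$. Dictators are rules, so $\nu[X_i]\ge1/2$ and $c\le1/2$. Take
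$\gamma=c\beta/3$ and choose $L$ with $2^{-L}\le\gamma$. Let $u(k)=(k+1)2^{-L}$ if
this is at least $c$, and $u(k)=0$ otherwise. In the first case
$(1-\beta)u(k)\le u(k)-c\beta\le k2^{-L}-2\gamma$, so (\ref{eq:u}) holds.

Realize uniform $k_i$ as $\lfloor2^Ly_i\rfloor$, with $y_i$ independent and uniform
on $(0,1)$. Then $u(k_i)\ge y_i$ whenever $y_i\ge c$. Since $\theta_i\ge c$, induction
gives $\Phi(u(k_1),\dots,u(k_n))\ge\Phi(y)$. So $g$ has mean at least
$\nu[f]\ge1/2$, and Lemma \ref{l:transfer} gives
$\nu^p[f]\ge1-\delta^{c\beta/51}$.

Conversely, suppose that $\nu[h]<1/2$ for some $\nu\in{\cal C}$ and some rule $h$.
Then $\nu^p[h]<1/2$ for some $p>1/2$. Let $\mu$ be the product of an odd number $m$
of copies of $\nu^p$, and let $f$ be the majority of the $m$ values of $h$. This
$\mu$ belongs to the class in question. As $m\to\infty$ we have $\mu[f]\to0$, and the
effects tend to $0$ because
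\begin{equation}\label{eq:triv}
e_i^\mu(f)\le\mu[f]/\mu[X_i].
\end{equation}
So the class does not aggregate for all rules. {\hfill $\square$}

\section{Problems and additional examples}\label{s:prob}

We have not been able to answer the following questions.

\begin{description}
\item{(1)} Does the last assertion of Theorem \ref{t:quota} (c) remain true when
association is replaced by the FKG condition? Our construction need not be FKG.
Claim \ref{c:tree} below gives a positive answer for recursive majority of three.
Claim \ref{c:several} shows that the exact critical level, under either
condition, is not determined by the quota.
\item{(2)} What is the best exponent in Theorem \ref{t:fkg} (a)? We have
determined it only up to an absolute constant factor. Is it the number
$\kappa(p)$ of Claim \ref{c:exp}?
\item{(3)} Can the assumption involving $c$ be removed from Theorem \ref{t:fkg}
(b)? Part (a) removes it when $\nu(x)/\nu(\bar x)$ is increasing.
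\end{description}

\subsection{Example: FKG with an almost surely wrong outcome}

The example in \cite{HKM} has marginals slightly above $1/2$, and its bound on
the probability of a correct outcome is also slightly above $1/2$. The following
simpler example is more extreme in both respects.

{\bf The measure $\mu$.} Open each edge of the $k$-ary tree of depth $\ell$ with
probability $\theta$, independently. Label a vertex $0$ if its path to the root is
open, and $1$ otherwise. The votes are the labels of the leaves, so
$\mu[X_i]=1-\theta^\ell$. The joint law of all the labels is a product of edge
factors. Each factor vanishes when the parent is $1$ and the child is $0$, so the
joint law is FKG. Marginals of FKG distributions are FKG \cite{AD}, and hence so
is $\mu$.

{\bf The function $f$.} We take $f=RM_{k,\ell}$.

\begin{claim}\label{c:tree}
If $\ell$ and $\theta>1/2$ are fixed, then $\mu[f]\to0$ as $k\to\infty$. If $k=3$ and
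$\theta=1-\eta$ with $\eta\le1/12$, then $\mu[f]\le12\eta^2$ for every $\ell$.
\end{claim}

\begin{proof}
Let $z_j$ be the probability that the recursive majority below a vertex of height
$j$ is $1$, given that the vertex has label $0$. Then $z_0=0$, $\mu[f]=z_\ell$ and
\[
z_{j+1}=\Prob[{\rm Bin}(k,1-\theta+\theta z_j)>k/2].
\]
The first assertion follows by induction from the weak law of large numbers. For
the second, $z_j\le12\eta^2\le\eta$ implies $z_{j+1}\le3(2\eta)^2$.
\end{proof}

By (\ref{eq:triv}) the effects are small too. So the critical level $1-2^{-\ell}$
for $\ell$ tiers is unchanged if only FKG distributions are allowed. For $k=3$ and
$\eta=\ell^{-1/2}$, the marginals tend to $1$ while $\mu[f]$ and all the effects tend
to $0$. Thus (\ref{eq:inf}) cannot be replaced in Theorem \ref{t:fkg} (a) by any
fixed lower bound $p<1$ on the marginals.

\subsection{Example: informative votes without FKG}

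Let $f=RM_{3,\ell}$ and $n=3^\ell$. Choose $x$ with $f(x)=0$ and $|x|=n-2^\ell$, and
let $O$ be its orbit under the automorphisms of the tree. Let $\nu$ be uniform on
$O$ together with the reversals of its elements. Mix $\nu$ with a sufficiently
small multiple of $\mu_{1/2}$ to make it strictly positive. Since
$\nu(y)=\nu(\bar y)$, the distribution $\mu=\nu^p$ is $p$-informative. As
$\ell\to\infty$ its mass concentrates on $O$. So the marginals tend to $1$, while
$\mu[f]$ and the effects tend to $0$. The FKG condition therefore cannot be dropped
from Theorem \ref{t:fkg} (a).

\subsection{Example: the size of the exponent}

{\bf The function $f$.} Take $m$ ordered blocks of $k\ge2$ voters each, and one
further voter. The first unanimous block decides the election. If no block is
unanimous, the further voter decides. This is an increasing and anti-symmetric
function. It is a variant of the tribes function of Ben-Or and Linial \cite{BL},
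and a related construction with runs appears in \cite{EKN}.

{\bf The measure.} We use $\mu_p$, which is FKG and $p$-informative.

\begin{claim}\label{c:exp}
The exponent in Theorem \ref{t:fkg} (a) cannot exceed
\[
\kappa(p)=\frac{\ln(p/(1-p))}{\ln(1/(1-p))}<4(2p-1).
\]
\end{claim}

\begin{proof}
As $m\to\infty$, the error tends to
\[
a_k=\frac{(1-p)^k}{p^k+(1-p)^k}>\frac12\left(\frac{1-p}p\right)^k,
\]
and the influence of the further voter tends to $0$. A voter in a block can be
pivotal in only two ways. Either the rest of her block votes $0$, or it votes $1$
and the rule with her block deleted gives $0$. So her influence is at most
$(1-p)^{k-1}+p^{k-1}(a_k+o(1))$, which is below $2(1-p)^{k-1}$ for large $m$. Letting
$k\to\infty$ shows that the exponent is at most $\kappa(p)$.

Put $\beta=2p-1$. If $\beta\ge1/4$ then $\kappa(p)<1\le4\beta$. If $\beta<1/4$ then
$\kappa(p)\le2\beta/((1-\beta)\ln2)<4\beta$.
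\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} R. Ahlswede and D. E. Daykin, An inequality for the weights of two
families of sets, their unions and intersections, {\it Z. Wahrsch. Verw. Gebiete}
43 (1978), 183--185.

\bibitem{BL} M. Ben-Or and N. Linial, Collective coin flipping, in {\it Randomness
and Computation} (S. Micali, ed.), 1989, 91--115.

\bibitem{BKKKL} J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson and N. Linial, The
influence of variables in product spaces, {\it Israel J. Math.} 77 (1992), 55--64.

\bibitem{CFYZ} X. Chen, W. Feng, Y. Yin and X. Zhang, Rapid mixing of Glauber
dynamics via spectral independence for all degrees, {\it Proc. 62nd FOCS}, 2021.

\bibitem{DF} I. Dinur and E. Friedgut, Intersecting families are essentially
contained in juntas, {\it Combin. Probab. Comput.} 18 (2009), 107--122.

\bibitem{EKN} D. Ellis, G. Kalai and B. Narayanan, On symmetric intersecting
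families, {\it European J. Combin.} 86 (2020), 103094.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation
inequalities on some partially ordered sets, {\it Comm. Math. Phys.} 22 (1971),
89--103.

\bibitem{F} E. Friedgut, Boolean functions with low average sensitivity depend on
few coordinates, {\it Combinatorica} 18 (1998), 27--35.

\bibitem{GG} B. T. Graham and G. R. Grimmett, Influence and sharp-threshold
theorems for monotonic measures, {\it Ann. Probab.} 34 (2006), 1726--1745.

\bibitem{HKM} O. H\"aggstr\"om, G. Kalai and E. Mossel, A law of large numbers for
weighted majority, {\it Adv. in Appl. Math.} 37 (2006), 112--123. Numbering refers
to arXiv:math/0406509.

\bibitem{H} R. Holley, Remarks on the FKG inequalities, {\it Comm. Math. Phys.} 36
(1974), 227--231.

\bibitem{KKL} J. Kahn, G. Kalai and N. Linial, The influence of variables on
Boolean functions, {\it Proc. 29th FOCS}, 1988, 68--80.

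\bibitem{K} G. Kalai, Social indeterminacy, {\it Econometrica} 72 (2004),
1565--1581.

\bibitem{KLMM} F. Koehler, N. Lifshitz, D. Minzer and E. Mossel, Influences in
mixing measures, arXiv:2307.07625.

\bibitem{M} E. Mossel, Probabilistic aspects of voting, intransitivity and
manipulation, arXiv:2012.10352.

\bibitem{NW} M. Naor and A. Wool, The load, capacity, and availability of quorum
systems, {\it SIAM J. Comput.} 27 (1998), 423--447.

\bibitem{N} J. Neeman, A law of large numbers for weighted plurality,
arXiv:1106.5423.

\bibitem{OD} R. O'Donnell, {\it Analysis of Boolean Functions}, Cambridge
University Press, 2014.

\end{thebibliography}

\end{document}
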